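\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{constr}[subsubsection]{Construction}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}\newcommand{\sQ}{\mathcal Q}
\newcommand{\sT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
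\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}\newcommand{\D}{\mathbf D}
\newcommand{\ot}{\otimes}\newcommand{\colim}{\varinjlim}
\newcommand{\id}{\mathrm{id}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\hPerf}{\widehat{\mathrm{Perf}}}
\DeclareMathOperator{\Fib}{Fib}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\K}{K}\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sing}{Sing}

\title[Categorical pro-excision]{Categorical pro-excision and localizing invariants of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

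\begin{document}

\begin{abstract}
We determine when the Mayer--Vietoris sequence of a square of pro-stable $\infty$-categories is exact, so that every localizing invariant takes the square to a cartesian square of pro-objects. The criterion involves neither projective generators nor boundedness. It gives proper excision in this strict sense for stacks whose stabilizers need not be reductive, when the complement of the centre is smooth or the morphism has finite Tor-dimension. For affine varieties in characteristic zero, K-theory satisfies strict excision for all blow-ups over a given centre exactly when the complement is smooth near that centre. The restriction disappears if the formal completion is replaced by a noncommutative one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An \emph{abstract blow-up} is a proper morphism $\pi\colon X'\to X$ of noetherian schemes or stacks which is invertible over the complement $U$ of a closed substack $Z$. Let $\fa$ be the ideal of $Z$, and let $Z_n\subseteq X$ and $Z'_n\subseteq X'$ be cut out by $\fa^n$. A localizing invariant $E$ gives a square of pro-objects
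\begin{equation}\label{eq:main}\tag{$*$}
\begin{tikzcd}
\{E(X)\}\ar{r}\ar{d}&\{E(Z_n)\}_n\ar{d}\\
\{E(X')\}\ar{r}&\{E(Z'_n)\}_n.
\end{tikzcd}
\end{equation}
Call it \emph{weakly cartesian} if each homotopy group of its total fibre is pro-zero, and \emph{pro-cartesian} if the total fibre itself is pro-zero. The basic result about this square is due to Kerz, Strunk and Tamme \cite[Thm.~A]{KST}:

\begin{thm}
For noetherian schemes and $E=\K$, the square \eqref{eq:main} is weakly cartesian.
\end{thm}

Bachmann, Khan, Ravi and Sosnilo approach the stronger property through a categorical excision theorem \cite[Thm.~A]{BKRS}, whose pro-version assumes projective generators and bounded mapping spaces. They state that \eqref{eq:main} is pro-cartesian for every $E$ when $\pi$ is representable and $X$ has affine diagonal and nice stabilizers \cite[Thm.~C]{BKRS}.

We give the exact form of the categorical theorem. Its geometric consequences extend that statement in one direction and correct it in another: niceness of the stabilizers is not needed, but the singularities of $U$ matter.

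\begin{defn}
A \emph{system} is an inverse system of small idempotent-complete stable $\infty$-categories. Its mapping spectra form a system of bimodules, denoted by the same letter.
\begin{enumerate}
\item[(i)] A system of bimodules is \emph{null} if every term receives a transition map which is zero as a map of bimodules.
\item[(ii)] For a morphism of systems $f\colon\sC\to\sD$ we put
\[ I_f=\Fib(\sC\to\sD),\qquad J_f=\Fib(\sD\ot_\sC\sD\to\sD). \]
On Ind-completions these are the fibres of $\id\to f_*f^*$ and $f^*f_*\to\id$.
\item[(iii)] Let $\Delta$ be a commutative square of systems
\[\begin{tikzcd}
\sA\ar{r}{f}\ar{d}{p}&\sB\ar{d}{q}\\
\sA'\ar{r}{g}&\sB'.
\end{tikzcd}\]
Let $\sL$ be the system of triples $(a',b,\theta\colon ga'\to qb)$. The \emph{Mayer--Vietoris sequence} of $\Delta$ is
\[ \sA\xrightarrow{d}\sL\xrightarrow{c}\sB',\qquad d(a)=(pa,fa,\mathrm{can}),\quad c(a',b,\theta)=\Fib(\theta). \]
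We call $\Delta$ \emph{pro-excisive} if this sequence is isomorphic, as a diagram of pro-objects, to a system of exact sequences.
\end{enumerate}
\end{defn}

\begin{thmX}[Categorical pro-excision]\label{thm:A}\leavevmode
\begin{enumerate}
\item[(i)] A morphism of systems $f$ is an isomorphism of pro-objects if and only if $I_f$ and $J_f$ are null.
\item[(ii)] A square $\Delta$ is pro-excisive if and only if the following are null:
\begin{enumerate}
\item[(E1)] the fibre of the map of $\sA$-bimodules $\sA\to\sA'\times_{\sB'}\sB$;
\item[(E2)] the fibre of the base change map $\sB\ot_\sA\sA'\to\sB'$;
\item[(E3)] the bimodules $I_g\ot_\sA I_q$, \ $I_g\ot_{\sA'}J_p$, \ $J_f\ot_\sB I_q$ and $J_g\ot_{\sB'}J_q$.
\end{enumerate}
\item[(iii)] If $\Delta$ is pro-excisive, then $E(\Delta)$ is pro-cartesian for every localizing invariant $E$.
\end{enumerate}
\end{thmX}

\begin{rem}
Part (i) is the general criterion for pro-equivalences left open in \cite[\S3.5]{BKRS}. Conditions (E1) and (E2) follow from the pro-precartesian and pro-base change conditions of that paper, and (E3) replaces all its other hypotheses. It is automatic when the functors generate their targets in the pro-sense (Corollary~\ref{cor:milnor}). For constant systems this recovers \cite[Thm.~A(i)]{BKRS}.
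\end{rem}

Theorem~\ref{thm:A} does not ask $p$ to generate its target, so it applies directly to non-affine morphisms. From now on, stacks are noetherian with affine diagonal. Call $\pi\colon X'\to X$ a \emph{modification along $Z$} if
\begin{itemize}
\item it is separated, of finite type, concentrated, and invertible over $U$;
\item a power of $\fa$ kills the homotopy sheaves of $\Fib(\sO_X\to\pi_*\sO_{X'})$.
\end{itemize}
This includes all representable abstract blow-ups, tame non-representable ones such as root stacks, and Milnor squares of finite type.

\begin{thmX}[Formal excision]\label{thm:B}
Let $\pi\colon X'\to X$ be a modification along $Z$. Assume one of the following.
\begin{enumerate}
\item[(a)] The stacks $X$ and $X'$ are perfect. There is a morphism of stacks $X\to S$ such that $X$ and $X'$ are of finite type and finite Tor-dimension over $S$, and $U$ is smooth over $S$.
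\item[(b)] The stack $X$ has the resolution property, and $\pi$ is proper of finite Tor-dimension.
\end{enumerate}
Then \eqref{eq:main} is pro-cartesian for every localizing invariant $E$.
\end{thmX}

\begin{exam}
The main choices in (a) are $S=\Spec(k)$ for a field $k$, where the condition is that $U$ be smooth, and $S=X$, where it is that $\pi$ have finite Tor-dimension. The stacks of \cite[Thm.~C]{BKRS} are perfect by \cite[Thm.~A.3.2]{BKRS}.

Let $G$ be any affine algebraic group over $k$, and $Y'\to Y$ an equivariant abstract blow-up of quasi-projective $k$-schemes with linearized actions. In characteristic zero the quotient stacks are perfect \cite{BFN}, so (a) applies whenever $Y$ is smooth off the centre. Case (b) applies in any characteristic if $Y$ is smooth, for instance with $G=\mathrm{GL}_n$ or $\bZ/p$ in characteristic $p$.
\end{exam}

The smoothness condition is sharp, already for K-theory.

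\begin{thmX}[Necessity of smoothness]\label{thm:C}
Let $X$ be an affine scheme of finite type over a field of characteristic zero, and $Z$ a closed subscheme. The following are equivalent.
\begin{enumerate}
\item[(i)] The singular locus of $X\setminus Z$ is closed in $X$.
\item[(ii)] The square \eqref{eq:main} is pro-cartesian for every $E$ and every proper morphism of schemes $X'\to X$ which is invertible over $X\setminus Z$.
\item[(iii)] The square \eqref{eq:main} is pro-cartesian for $E=\K$ and every blow-up with centre supported in $Z$.
\end{enumerate}
\end{thmX}

\begin{rem}
In particular, Theorems A(ii), B(ii) and C of \cite{BKRS} need a further hypothesis if ``cartesian'' is read in the $\infty$-category of pro-spectra. Their extensions to arbitrary localizing invariants need one even in the weak sense. Example~\ref{ex:counter} is a small counterexample. It does not affect the weak statements for K-theory, which are all that is used there for Weibel's conjecture.
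\end{rem}

Unconditional excision does hold for a different completion. It is the universal way of making $\fa$ nilpotent on each perfect complex separately (Construction~\ref{con:nc}).

\begin{thmX}[Noncommutative formal excision]\label{thm:D}
Let $X$ be a perfect stack and $Z$ the support of a perfect complex. Let $\hPerf(-)$ denote the noncommutative completion along the preimage of $Z$.
\begin{enumerate}
\item[(i)] For every modification $X'\to X$ along $Z$ with $X'$ perfect, and every localizing invariant $E$, the following square is pro-cartesian:
\[\begin{tikzcd}
\{E(X)\}\ar{r}\ar{d}&E(\hPerf(X))\ar{d}\\
\{E(X')\}\ar{r}&E(\hPerf(X')).
\end{tikzcd}\]
\item[(ii)] If $X$ is an affine scheme, then $\K(\hPerf(X))\to\{\K(Z_n)\}_n$ is invertible on all pro-homotopy groups.
\end{enumerate}
\end{thmX}

We do not prove a version of Theorem~\ref{thm:C} in positive characteristic, or of Theorem~\ref{thm:D}(ii) for non-affine $X$.

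\subsection*{Outline}

Sections~\ref{sec:equiv} and~\ref{sec:exc} prove Theorem~\ref{thm:A}. Section~\ref{sec:stacks} deduces Theorem~\ref{thm:B}. The main point there is that a single power of $\fa$ kills the fibre of $\pi^*\pi_*\to\id$; no flatification or local structure theorem is used. Theorem~\ref{thm:C} is proved in Section~\ref{sec:converse} by producing Hochschild classes with unbounded denominators. Section~\ref{sec:nc} treats Theorem~\ref{thm:D}. Appendix~\ref{sec:app} collects facts about formal neighbourhoods.

\subsection*{Related work}

The Mayer--Vietoris sequence is due to Tamme \cite{Ta}. It was developed for constant squares in \cite{LT1,BKRS,LT2}. For $f\colon A\to\{A/\fa^n\}$, nullity of $J_f$ is a bimodule form of pro Tor-unitality \cite{Mo}. Efimov \cite{Ef} imposes Mittag-Leffler conditions on similar systems of functors to compute invariants of inverse limits.

Kelly, Saito and Tamme \cite{KeST} prove that the derived version of \eqref{eq:main} is weakly cartesian for connective invariants of qcqs derived schemes. They include a stronger result of Antieau for derived blow-ups. Levy and Sosnilo \cite{LS} weaken projective generation in another direction, for truncating invariants.

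Lemma~\ref{lem:factor} adapts the classical fact that the Noether different annihilates Hochschild cohomology; see \cite{IT}. The cycles in Section~\ref{sec:converse} are of the kind used by Avramov and Vigu\'e-Poirrier \cite{AV} to detect singularities. Lemma~\ref{lem:descend} is a descendability argument in the sense of Mathew \cite{Ma}; for stacks compare \cite{Ha}.

\subsection*{Notation and conventions}

\begin{itemize}
\item A \emph{category} is a small idempotent-complete stable $\infty$-category, and functors between stable $\infty$-categories are exact. Categories form the $\infty$-category $\Cat$. Systems are indexed by directed sets. Diagrams of pro-objects indexed by a finite poset are the same as pro-objects in diagrams \cite[Prop.~5.3.5.15]{HTT}.
\item A sequence $\sA\to\sL\to\sQ$ is \emph{exact} if the first functor is fully faithful and $\sQ$ is the idempotent completion of $\sL/\sA$. A \emph{localizing invariant} is a functor from $\Cat$ to a stable $\infty$-category which takes exact sequences to fibre sequences. It need not preserve filtered colimits. We put $E(X)=E(\Perf(X))$.
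\item Tensor products, direct images and fibre products of stacks are derived unless called classical. Grading is homological, and $\map$ is the mapping spectrum.
\item A stack is \emph{perfect} if its quasi-coherent derived category $\D(X)$ is $\Ind(\Perf(X))$. It then has finite cohomological dimension \cite[Rem.~4.6]{HR}, and derived stacks affine over it are perfect. It has the \emph{resolution property} if every coherent sheaf is a quotient of a vector bundle.
\item A morphism is \emph{concentrated} if its base changes to affine schemes have finite cohomological dimension. Representable morphisms are concentrated. Direct image along a concentrated morphism preserves colimits and satisfies base change and the projection formula \cite[Prop.~A.1.5]{HLP}.
\end{itemize}

\section{Pro-equivalences of stable \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:equiv}

\subsection{Null bimodules}

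Let $\sC$ and $\sD$ be systems with the same index set. A \emph{$(\sC,\sD)$-bimodule} $M$ consists of biexact functors $M_n$ from $\sC_n^{\mathrm{op}}\times\sD_n$ to spectra, with coherent transition maps $M_m\to M_n$ of $(\sC_m,\sD_m)$-bimodules for $m\ge n$. We usually omit restriction of a variable from the notation. One can view $M_n$ as a functor $\sD_n\to\Ind(\sC_n)$. The levelwise tensor product of bimodules is then composition of the Ind-extended functors.

Null bimodules are closed under shifts, extensions, restriction, and tensor product on either side with any bimodule. We write $M\approx N$ when a canonical map between $M$ and $N$ has null fibre. Such maps satisfy two-out-of-three.

For $f\colon\sC\to\sD$, the triangle identities give
\begin{equation}\label{eq:triangle}
J_f\simeq\Sigma I_f\ot_\sC\sD,\qquad J_f\simeq\Sigma\,\sD\ot_\sC I_f
\end{equation}
after restricting the left, respectively right, variable of $J_f$ to $\sC$.

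\begin{rem}\label{rem:inv}
Consider a bimodule attached functorially to a finite diagram of categories. Suppose a system of such diagrams is pro-isomorphic to one on which the bimodule vanishes levelwise. Then its bimodule is null, because each term of the first system receives a transition map that factors through a term of the second.
\end{rem}

\subsection{The criterion}

\begin{thm}\label{thm:equiv}
A morphism of systems $f\colon\sC\to\sD$ is invertible in $\Pro(\Cat)$ if and only if $I_f$ and $J_f$ are null.
\end{thm}

For a stable $\infty$-category $\sT$, put $\Fun(\sC,\sT)=\colim_n\Fun(\sC_n,\sT)$.

\begin{lem}\label{lem:epi}
The bimodule $J_f$ is null if and only if $\Fun(\sD,\sT)\to\Fun(\sC,\sT)$ is fully faithful for every category $\sT$. The same then holds with $\Ind(\sT)$ in place of $\sT$.
\end{lem}

\begin{proof}
Two functors $M,M'\colon\sD_n\to\Ind(\sT)$ take values in a small subcategory, so it makes no difference whether we allow large targets. For $m\ge n$, adjunction gives a fibre sequence
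\[ \map_{\sD_m}(M,M')\to\map_{\sC_m}(M,M')\to\map_{\sD_m}(M\ot_{\sD_m}J_{f,m},M'). \]
If $J_f$ is null, the colimit of the last term vanishes. Conversely, take $M=\sD_n$ and $M'=J_{f,n}$. If the colimit vanishes, the identity of $J_{f,n}$ dies at some stage $m$. Its image there is adjoint to the transition map $J_{f,m}\to J_{f,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Necessity follows from Remark~\ref{rem:inv}. For sufficiency, by the Yoneda lemma and Lemma~\ref{lem:epi}, we must show that $\Fun(\sD,\sT)\to\Fun(\sC,\sT)$ is essentially surjective for each category $\sT$.

Let $M\colon\sC_n\to\sT$ be a functor. The system $\{M\ot_{\sC_m}I_{f,m}\}_{m\ge n}$ is null, so its map to $M$ is zero for large $m$. Then $M$ is a retract of the cofibre, which is the restriction of the functor $M\ot_{\sC_m}\sD_m\colon\sD_m\to\Ind(\sT)$. By Lemma~\ref{lem:epi}, the corresponding idempotent comes from an idempotent in the homotopy category of some $\Fun(\sD_l,\Ind(\sT))$, where it splits. After increasing $n$ we may thus write $M\simeq M'f_n$ with $M'\colon\sD_n\to\Ind(\sT)$.

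Choose $m$ such that $J_{f,m}\to J_{f,n}$ is zero. The bimodule map $\sD_m\to\sD_n$ then lifts to $\sD_n\ot_{\sC_n}\sD_n$. Evaluating on identity morphisms shows that every $y\in\sD_n$ in the image of $\sD_m$ is a retract of $f_n^*f_{n*}y$. By compactness it is a retract of $f_n(x)$ for some $x\in\sC_n$. So $M'(y)$ is a retract of $M(x)$, and the restriction of $M'$ to $\sD_m$ takes values in $\sT$.
\end{proof}

\section{Categorical pro-excision}\label{sec:exc}

\subsection{Pro-exact sequences}

Let $\sA\xrightarrow{d}\sL\xrightarrow{c}\sQ$ be morphisms of systems with $cd=0$. By adjunction, the space of $\sL$-bimodule maps $\sL\ot_\sA\sL\to\sQ$ is contractible. Hence composition lifts uniquely to a map
\[ \mu\colon\sL\ot_\sA\sL\to I_c. \]

\begin{prop}\label{prop:exact}
The sequence is pro-isomorphic to a system of exact sequences if and only if $I_d$, $\Fib(\mu)$ and $J_c$ are null.
\end{prop}

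\begin{proof}
For an exact sequence, $d^*$ and $c_*$ are fully faithful on Ind-completions and $d^*d_*\to\id\to c_*c^*$ is a fibre sequence. So the three bimodules vanish, and necessity follows from Remark~\ref{rem:inv}.

Conversely, let $\sK$ be the levelwise kernel of $c$, and complete it to a system of exact sequences $\sK\to\sL\xrightarrow{\bar c}\bar\sQ$. We apply Theorem~\ref{thm:equiv} to the induced morphisms $a\colon\sA\to\sK$ and $b\colon\bar\sQ\to\sQ$.

We have $I_a=I_d$, and $J_a$ is the restriction of $\Fib(\mu)$ to $\sK$. Since $\bar\sQ\ot_\sL\bar\sQ\simeq\bar\sQ$, we have $J_b\simeq J_c$. So these three are null. Nullity of $J_a$ gives
\[ I_{\bar c}\simeq\sL\ot_\sK\sL\approx\sL\ot_\sA\sL\approx I_c. \]
The cofibre of $I_{\bar c}\to I_c$ is the restriction of $I_b$ to $\sL$. Restriction along $\bar c$ is levelwise fully faithful on bimodules, so $I_b$ is null too.
\end{proof}

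\subsection{The Mayer--Vietoris sequence}

Now let $\sA\xrightarrow{d}\sL\xrightarrow{c}\sB'$ be the Mayer--Vietoris sequence of a square $\Delta$. Define fully faithful functors $\alpha\colon\sA'\to\sL$ and $\beta\colon\sB\to\sL$ by $\alpha(a')=(a',0,0)$ and $\beta(b)=(0,\Sigma b,0)$. Then $c\alpha=g$ and $c\beta=q$, and there is a natural fibre sequence
\begin{equation}\label{eq:sod}
\Sigma^{-1}\beta(b)\to(a',b,\theta)\to\alpha(a').
\end{equation}
We write $M(u,v)$ for the restriction of an $\sL$-bimodule $M$ along functors $u$ and $v$. Note that $\sL(\beta,\alpha)=0$, and that $c$ induces an isomorphism $\sL(\alpha,\beta)\simeq\sB'$.

\begin{lem}\label{lem:mu}
The bimodule $\Fib(\mu)$ is null if and only if \textup{(E2)} holds and the first three bimodules in \textup{(E3)} are null.
\end{lem}

\begin{proof}
By \eqref{eq:sod}, nullity can be tested on the four restrictions along $\alpha$ and $\beta$. We have
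\[ I_c(\alpha,\alpha)=I_g,\quad I_c(\beta,\beta)=I_q,\quad I_c(\alpha,\beta)=0,\quad I_c(\beta,\alpha)=\Sigma^{-1}\sB'. \]
The map $I_c\to\sL$ becomes invertible once either variable is restricted along $d$. Thus the fibre sequence $\Sigma^{-1}\beta f\to d\to\alpha p$ and the vanishing of $\sL(\beta,\alpha)$ and $I_c(\alpha,\beta)$ give
\[ \sL(d,\alpha)\simeq\sA',\quad\sL(\beta,d)\simeq\Sigma^{-1}\sB,\quad\sL(\alpha,d)\simeq I_g,\quad\sL(d,\beta)\simeq\Sigma I_q. \]
By its uniqueness, $\mu$ agrees with both action maps $I_c\ot_\sA\sL\to I_c$ and $\sL\ot_\sA I_c\to I_c$. Up to shift and sign its four restrictions are therefore
\begin{align*}
(\alpha,\alpha)&\colon\ I_g\ot_\sA\sA'\to I_g, & (\beta,\beta)&\colon\ \sB\ot_\sA I_q\to I_q,\\
(\alpha,\beta)&\colon\ I_g\ot_\sA I_q\to0, & (\beta,\alpha)&\colon\ \sB\ot_\sA\sA'\to\sB'.
\end{align*}
The first two are action maps, with fibres $I_g\ot_{\sA'}J_p$ and $J_f\ot_\sB I_q$. The last is the base change map.
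\end{proof}

\begin{lem}\label{lem:Jc}
There is an isomorphism $J_c\simeq\Sigma J_g\ot_{\sB'}J_q$.
\end{lem}

\begin{proof}
The first map in \eqref{eq:sod} is the counit of $\beta$. So the functor $J_\beta$ takes values in the image of $\alpha$, on which $J_\alpha$ vanishes. Thus $J_\alpha\ot_\sL J_\beta=0$, which says that the bimodule $\sL$ is the pushout of
\[ \sL\ot_{\sA'}\sL\leftarrow\sL\ot_{\sA'}\sB'\ot_\sB\sL\to\sL\ot_\sB\sL. \]
Tensoring on both sides with $\sB'$ over $\sL$, we find that $\sB'\ot_\sL\sB'$ is the pushout of
\[ \sB'\ot_{\sA'}\sB'\leftarrow\sB'\ot_{\sA'}\sB'\ot_\sB\sB'\to\sB'\ot_\sB\sB'. \]
The cofibre of the map from this pushout to $\sB'$ is $\Sigma J_g\ot_{\sB'}\Sigma J_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) is Theorem~\ref{thm:equiv}. The fibre in (E1) is $I_d$, so (ii) follows from Proposition~\ref{prop:exact} and Lemmas~\ref{lem:mu} and~\ref{lem:Jc}.

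For (iii) we argue as in \cite{Ta}. Write $\mathrm{Ar}(\sB')$ for the arrow category and consider
\[\begin{tikzcd}
\sA\ar{r}{d}\ar{d}&\sL\ar{r}\ar{d}&\sA'\times\sB\ar{d}\\
\sB'\ar{r}&\mathrm{Ar}(\sB')\ar{r}&\sB'\times\sB'.
\end{tikzcd}\]
By additivity, $E$ inverts the two right-hand horizontal functors. So $E(\Delta)$ has the same total fibre as $E$ of the left-hand square. The sequence $\sB'\to\mathrm{Ar}(\sB')\xrightarrow{\Fib}\sB'$ is exact, so this is the total fibre of $E(\sA)\to E(\sL)\to E(\sB')$. The latter is pro-zero when $\Delta$ is pro-excisive.
\end{proof}

\subsection{Milnor squares}

Say that $f\colon\sC\to\sD$ \emph{pro-generates} if a bimodule with a variable in $\sD$ is null whenever it becomes null on restricting that variable to $\sC$. This is the pro-analogue of conservativity of $f_*$. It holds, for instance, if $J_f$ is null.

\begin{cor}\label{cor:milnor}
Suppose that $\Delta$ satisfies \textup{(E1)} and \textup{(E2)}. Suppose either that $f$, $g$ and $p$ pro-generate, or that $\Delta$ is constant and their images generate their targets. Then $\Delta$ is pro-excisive.
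\end{cor}

\begin{proof}
In either case we may test nullity of the bimodules below after restriction along $f$, $g$ or $p$. Condition (E1) says that $I_f\approx I_g$ and $I_p\approx I_q$ over $\sA$. Condition (E2) gives $I_f\ot_\sA\sA'\approx I_g$ and $\sB\ot_\sA I_p\approx I_q$. Restricting along $p$ and $f$ respectively, we get $I_g\ot_\sA\sA'\approx I_g$ and $\sB\ot_\sA I_q\approx I_q$.

The first of these maps has a section with fibre $I_g\ot_\sA I_p$, which is therefore null. Restricting the right variable along $f$ shows that $I_g\ot_\sA I_q$ is null. So $\Fib(\mu)$ is null by Lemma~\ref{lem:mu}.

Finally, restrict the left variable of $J_c$ to $\sL$. By \eqref{eq:triangle} we obtain $\Sigma I_c\ot_\sL\sB'\approx\Sigma\sL\ot_\sA\sB'$, which vanishes because $\sA$ acts on $\sB'$ through $cd=0$. As $g=c\alpha$, the bimodule $J_c$ is null.
\end{proof}

\section{Formal excision for algebraic stacks}\label{sec:stacks}

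Let $\pi$ be as in Theorem~\ref{thm:B}. In case (b) put $S=X$, so that the conditions on $S$ in (a) hold in both cases. Choose smooth surjections $V_0=\Spec(A)\to X$ and $V\to X'\times_XV_0$ with $V$ affine. For a morphism $h\colon Y'\to Y$ with diagonal $\delta$, write
\[ C_h=\Fib(\sO\to h_*\sO)\in\D(Y),\qquad N_h=\Fib(\sO\to\delta_*\sO)\in\D(Y'\times_YY'). \]

\subsection{Torsion of the diagonal}

\begin{prop}\label{prop:torsion}
Let $N\in\D(X'\times_SX')$ be the direct image of $N_\pi$. Every $t\in\fa A$, acting through the first factor, is nilpotent on the restriction of $N$ to $V\times_SV$.
\end{prop}

The complex $N$ is usually unbounded, so this does not follow from a statement about its homotopy sheaves. Call a module \emph{finitely filtered} if it is obtained from free modules, of any rank, by finitely many shifts and extensions.

\begin{lem}\label{lem:factor}
Let $Y\to S$ be of finite type and finite Tor-dimension, and $W\to Y$ smooth with $W$ affine. Let $t\in\sO(W)$ be such that $W[1/t]$ lies over an open substack of $Y$ which is smooth over $S$. Put $D=\sO(W\times_SW)$ and $D'=\sO(W\times_YW)$. Then some power of $t\colon D'\to D'$ factors through a finitely filtered $D$-module.
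\end{lem}

\begin{proof}
The derived ring $D$ is noetherian and bounded. The ring $D'$ is discrete and smooth over $\sO(W)$. Choose a map $P=D[x_1,\dots,x_s]\to D'$ which is surjective on $\pi_0$.

Let $W^\circ\subseteq W$ be the preimage of the given open substack. The closed subscheme $\Spec(D'[1/t])$ of $\Spec(P[1/t])$ lies in the open subscheme $W[1/t]\times_SW^\circ\times\mathbf A^s$. Both are smooth over $W[1/t]$, so the immersion is regular. Thus $D'[1/t]$ is perfect over $P[1/t]$, say of Tor-amplitude $\le b$.

Since $D'$ is almost perfect over $P$, there is a map $G\to D'$ from a finite cell $P$-module whose cofibre $M$ is $(b+1)$-connective. The map $D'\to M$ vanishes after inverting $t$. The module $M$ is bounded, so $\map_P(D',M)[1/t]\simeq\map_P(D',M[1/t])$. Hence a power of $t$ kills $D'\to M$, and that power factors through $G$. As a $D$-module, $G$ is finitely filtered.
\end{proof}

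\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Put $D=\sO(V\times_SV)$, $D_1=\sO(V\times_XV)$ and $D_2=\sO(V\times_{X'}V)$. The module in question is $M=\Fib(D_1\to D_2)$.

The diagonal of $\pi$ is proper and affine, hence finite. So each $\pi_jM$ is finitely generated over the noetherian ring $\pi_0D_1$. As $M[1/t]=0$, each $\pi_jM$ is killed by a power of $t$. The same therefore holds for each homotopy group of $\map_D(G,M)$ when $G$ is finitely filtered.

Lemma~\ref{lem:factor} for $V\to X'$ shows that a power of $t$ on $D_2$ factors through such a $G$. The lemma for $V_0\to X$, followed by base change along $V\times_SV\to V_0\times_SV_0$, shows the same for $D_1$. Thus each homotopy group of $\map_D(D_i,M)$ is killed by a power of $t$, for $i=1,2$. So is $\pi_0\map_D(M,M)$, which contains the identity.
\end{proof}

\subsection{Proof of formal excision}

In case (a) put $T_n=Z_n$. In case (b) choose a vector bundle surjecting onto $\fa$, which we may assume trivial on $V_0$, and put $T_n=\Spec_X(R_n)$ with $R_n$ as in \S\ref{ssec:koszul}. Let $T'_n=T_n\times_XX'$, and let $i_n\colon T_n\to X$ and $i'_n\colon T'_n\to X'$ be the inclusions.

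A colimit-preserving functor $\Phi$ between derived categories of stacks defines a bimodule $(x,y)\mapsto\map(x,\Phi y)$ over perfect complexes. Tensor product of such bimodules corresponds to composition if the stacks are perfect. By the Yoneda lemma it also does so if the functors preserve perfect complexes.

In case (a) all our stacks are perfect. In case (b) the morphisms between $X$, $X'$, $T_n$ and $T'_n$ are proper, concentrated and of finite Tor-dimension. Their direct images preserve perfect complexes: they preserve almost perfect complexes by coherence of higher direct images \cite{Ol}, and finite Tor-amplitude by the projection formula. In both cases, base change and the projection formula give, for each of these morphisms $h$,
\begin{equation}\label{eq:kernels}
I_{h^*}(x,y)=\map(x,C_h\ot y),\qquad J_{h^*}(x,y)=\map(\pr_1^*x,N_h\ot\pr_2^*y).
\end{equation}
These formulas are natural in $h$. So null systems of complexes, in the sense of \S\ref{ssec:null}, give null bimodules.

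\begin{lem}\label{lem:models}
The restrictions $\{\Perf(T_n)\}\to\{\Perf(Z_n)\}$ and $\{\Perf(T'_n)\}\to\{\Perf(Z'_n)\}$ are invertible in $\Pro(\Cat)$.
\end{lem}

\begin{proof}
In case (b), apply Lemma~\ref{lem:koszul}(i) on $X$ and on $X'$. In case (a) we need only consider $j_n\colon Z'_n\to T'_n$, to which \eqref{eq:kernels} also applies. By Lemma~\ref{lem:koszul}(i) on $V_0$ and on $V$, the system $\{j_n\}$ becomes an ind-isomorphism over $V$. As in Remark~\ref{rem:inv}, the systems $\{C_{j_n}\}$ and $\{N_{j_n}\}$ are therefore null over $V$. They are null by Lemma~\ref{lem:descend}, and Theorem~\ref{thm:equiv} applies.
\end{proof}

Put $F_n=C_{i_n}$. We pull it back to $X'\times_SX'$ through the first factor.

\begin{lem}\label{lem:three}
The systems $\{F_n\ot C_\pi\}$, $\{F_n\ot N\}$, $\{N_{i_n}\}$ and $\{N_{i'_n}\}$ are null.
\end{lem}

\begin{proof}
The fourth system is a pullback of the third. Elements of $\fa A$ are nilpotent on $C_\pi|_{V_0}$, since this complex is bounded and its homotopy groups are killed by a power of $\fa$. They are nilpotent on $N|_{V\times_SV}$ by Proposition~\ref{prop:torsion}. By Lemma~\ref{lem:koszul}, the first and third systems are null over $V_0$, and the second is null over $V\times_SV$.

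In case (a) we conclude by Lemma~\ref{lem:descend}, used once in each factor for the second system. In case (b) the stack $X'\times_XX'$ is bounded and the $F_n$ have uniformly bounded Tor-amplitude. So the three systems are uniformly bounded, and Lemma~\ref{lem:bounded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:models} it suffices to check (E1)--(E3) for
\[ \sA=\Perf(X),\quad\sA'=\Perf(X'),\quad\sB_n=\Perf(T_n),\quad\sB'_n=\Perf(T'_n). \]
Condition (E2) holds levelwise by base change. The remaining bimodules are null by Lemma~\ref{lem:three}:
\begin{itemize}
\item The fibre in (E1) is given by the functors $y\mapsto F_n\ot C_\pi\ot y$.
\item The bimodule $I_g\ot_\sA I_q$ is given by $y\mapsto\pi^*(F_n\ot C_\pi\ot i_{n*}y)$.
\item The bimodule $I_g\ot_{\sA'}J_p$ is $(x,y)\mapsto\map(\pr_1^*x,F_n\ot N\ot\pr_2^*y)$, computed on $X'\times_SX'$.
\item The bimodules $J_f$ and $J_g$ come from $\{N_{i_n}\}$ and $\{N_{i'_n}\}$. They are null, hence so are $J_f\ot_\sB I_q$ and $J_g\ot_{\sB'}J_q$.\qedhere
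\end{itemize}
\end{proof}

\section{Necessity of smoothness}\label{sec:converse}

In this section $X=\Spec(A)$ is of finite type over a field $k$ of characteristic zero. Hochschild homology and the cotangent complex $\bL$ are taken over $\bQ$. For an abstract blow-up of schemes $X'\to X$, consider the $A$-module
\[ H(X')=\Fib(\HH(X)\to\HH(X')). \]

\subsection{Reduction to Hochschild homology}

\begin{lem}\label{lem:HH}
If \eqref{eq:main} is pro-cartesian for $\K$, then a single power of $\fa$ kills $\pi_*H(X')$.
\end{lem}

\begin{proof}
There are fibre sequences of localizing invariants
\[ \K^{\inf}_\bQ\to\K_\bQ\to\mathrm{HN},\qquad\Sigma\mathrm{HC}\to\mathrm{HN}\to\mathrm{HP},\qquad\HH\to\mathrm{HC}\to\Sigma^2\mathrm{HC}. \]
By Goodwillie's theorems \cite{Go1,Go2}, $\K^{\inf}_\bQ$ and $\mathrm{HP}$ are truncating. They therefore take each abstract blow-up square of schemes to a cartesian square \cite[Thm.~E]{LT1}. So \eqref{eq:main} is pro-cartesian for $\mathrm{HN}$, $\mathrm{HC}$ and $\HH$ in turn.

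Hence, for large $n$, the total fibre for $\HH$ at level $n$ maps to $H(X')$ by zero. Then $\pi_*H(X')$ injects $A$-linearly into the homotopy groups of $\Fib(\HH(Z_n)\to\HH(Z'_n))$, which are killed by $\fa^n$.
\end{proof}

\begin{exam}\label{ex:counter}
Let $B=\bQ[t,\varepsilon]/(\varepsilon^2)$, $A=\bQ[t,t\varepsilon]\subseteq B$ and $\fa=tB$. This is both a Milnor square and a finite abstract blow-up.

For odd $w$, the normalized Hochschild chain $t^n\ot\varepsilon^{\ot w}$ is a cycle. It is not a boundary: after setting $t=1$, there is no nonzero normalized chain of homological degree $w+1$ and $\varepsilon$-degree $w$. The $t$-degree of a nonzero homogeneous chain of $A$ is at least its $\varepsilon$-degree. So for $w>n$ this class does not come from $\HH_w(A)$.

Thus no power of $t$ kills $\pi_*H(\Spec(B))$, and \eqref{eq:main} is not pro-cartesian for $\K$. By the last paragraph of the preceding proof, it is not even weakly cartesian for $E=\bigoplus_{j\in\bZ}\Sigma^j\HH$.
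\end{exam}

\subsection{Blowing up along a curve}\label{ssec:curve}

Let $\fp\in U$ be the generic point of an integral curve in $X$ that meets $Z$, and let $\kappa$ be its residue field. Let $\Lambda\subseteq\kappa$ be the local ring of the normalized curve at a point over $Z$. Fix $t\in\fa\setminus\fp$, so that $\kappa=\Lambda[1/t]$.

For a blow-up $X'\to X$ with centre supported in $Z$, the morphism $\Spec(\Lambda)\to X$ lifts uniquely to $X'$. A \emph{chart} is an affine open $\Spec(B)\subseteq X'$ containing the image of this lift. It comes with a homomorphism $B\to A_\infty:=A_\fp\times_\kappa\Lambda$. The next lemma is the usual description of the stalks of a relative Riemann--Zariski space; compare \cite{Te}.

\begin{lem}\label{lem:chart}
Every homomorphism from a finitely generated $\bQ$-algebra to $A_\infty$ factors through a chart.
\end{lem}

\begin{proof}
It suffices to show that $A_\infty$ is the filtered colimit of the local rings of the blow-ups at the closed point of $\Lambda$.

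Let $a/s\in A_\infty$ with $a\in A$ and $s\in A\setminus\fp$. Choose $n$ with $\fa^n\Lambda\subseteq s\Lambda$. On any of our blow-ups where $(a,s)+\fa^n$ becomes invertible, $s$ generates this ideal in the local ring, because it does so in $\Lambda$. So there $s$ is a non-zero-divisor dividing $a$. This proves surjectivity.

An element of one of the local rings which vanishes in $A_\fp$ is killed by some $s\in A\setminus\fp$. By the same argument with $a=0$, it vanishes on a further blow-up.
\end{proof}

Let $L$ be the image of $\HH_*(A;\Lambda)\to\HH_*(A;\kappa)$.

\begin{lem}\label{lem:lattice}
Let $\Spec(B)\subseteq X'$ be a chart, and suppose that a power of $t$ kills $\pi_*H(X')$. Then the image of $\HH_*(B)\to\HH_*(B;\kappa)\simeq\HH_*(A;\kappa)$ lies in $t^{-n}L$ for some $n$.
\end{lem}

\begin{proof}
Choose a surjection $P=k[x_1,\dots,x_s]\to A$, and lift $t$ to $P$. Since $P$ has global dimension $s$, a composite of $s+1$ maps in $\D(P)$ that vanish on homotopy groups is zero. So $t$ is nilpotent on $H(X')$ in $\D(P)$, and hence on $H(X')\ot_P\Lambda$.

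Next consider the bounded complex $\sM=\sO_{X'}\ot_P\Lambda$. Its homotopy sheaves come from coherent sheaves on the classical fibre product $X'\times_X\Spec(\Lambda)$, whose generic fibre is $\Spec(\kappa)$. The $t$-power torsion of each is killed by a single power of $t$. The quotient by this torsion is the direct image of a $\Lambda$-module along
\[ \Spec(\Lambda)\to\Spec(B)\xrightarrow{j}X'. \]
It follows that $t$ is nilpotent on the fibre of $\sM\to j_*j^*\sM$. Now tensor with the Hochschild complex of $\sO_{X'}$, which is quasi-coherent \cite{WG}, and take global sections. This shows that $t$ is nilpotent on the fibre of $\HH(X')\ot_P\Lambda\to\HH(B)\ot_P\Lambda$.

By the two paragraphs together, some $t^n$ kills the cokernel of
\[ \pi_*(\HH(A)\ot_P\Lambda)\to\pi_*(\HH(B)\ot_P\Lambda). \]
Both groups map compatibly to $\HH_*(A;\kappa)$. The first lands in $L$, and the map from $\HH_*(B)$ factors through the second.
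\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume (i). Then $X\setminus\Sing(U)$ is an open neighbourhood of $Z$. By Zariski descent, passing to it does not change the total fibre of \eqref{eq:main}. So (ii) follows from Theorem~\ref{thm:B}(a) with $S=\Spec(k)$. Clearly (ii) implies (iii).

Suppose that (i) fails. By Lemma~\ref{lem:HH} it suffices to find a blow-up for which no power of $\fa$ kills $\pi_*H(X')$. The pair $(X,Z)$ descends to a finitely generated subfield $k_0$, and (i) fails there too. Extending a blow-up from $k_0$ to $k$ replaces $H$ by $H\ot_{\HH(k_0)}\HH(k)$. This contains $H$ as a retract, because $\Omega^*_k$ is free over $\Omega^*_{k_0}$. So we may assume that $k$ is finitely generated.

The closure of $\Sing(U)$ meets $Z$, so we can choose the curve of \S\ref{ssec:curve} with $A_\fp$ singular. We use the natural Hochschild--Kostant--Rosenberg isomorphism $\HH(R)\simeq\Sym_R(\Sigma\bL_R)$ for $\bQ$-algebras $R$. The complex $\Sigma\bL_A\ot_A\Lambda$ has finitely generated homotopy groups over a discrete valuation ring. It is thus the sum of a graded free module $L_1$ and a torsion complex. Hence $L$ is the free graded-commutative $\Lambda$-algebra on $L_1$, and $\HH_*(A;\kappa)=L[1/t]$.

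Write $A_\fp=Q/\fb$, where $(Q,\fn)$ is a regular local ring essentially of finite type over $\bQ$ and $0\ne\fb\subseteq\fn^2$. In degrees $1$ and $2$, the vector space $L_1[1/t]$ is $\Omega^1_Q\ot\kappa$ and $\fb/\fn\fb\ne0$ respectively. Choose $h\in\fb$ whose class $\bar h$ does not lie in $L_1$.

The subring $Q_\infty=Q\times_\kappa\Lambda$ contains $h$ and has $Q$ as a localization. Choose a finitely generated $\bQ$-subalgebra $Q_0\subseteq Q_\infty$ with the same two properties. By Hironaka's theorem, $\Spec(Q_0)$ has a projective resolution which is invertible over the regular locus. The morphism from $\Spec(\Lambda)$ lifts to it. An affine neighbourhood of its image gives a smooth $\bQ$-algebra $Q'$ with $Q_0\subseteq Q'\subseteq Q_\infty$. Choose a top-degree form $\omega$ on $Q'$ whose value $\bar\omega$ at $\fn$ is nonzero.

Resolve $Q'/h$ by the Koszul algebra $Q'[\eta]$ with $\partial\eta=h$. Then $\HH(Q'/h)$ is computed by $\Omega^*_{Q'}[\eta,d\eta]$, where $d\eta$ has degree $2$ and $\partial(d\eta)=-dh$. Since $\omega\wedge dh=0$, each $\omega\,(d\eta)^m$ is a cycle. Under $Q'/h\to A_\infty$ its class maps to $\pm\bar\omega\,\bar h^m\in L[1/t]$.

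Choose a homogeneous basis of $L_1$ containing an element $v$ with $\bar h=\lambda v$, where $\lambda\in\kappa\setminus\Lambda$. The element $\bar\omega$ is a nonzero multiple of the product of the basis elements of degree $1$. So $\bar\omega\,\bar h^m$ is a basis monomial of $L$ multiplied by $\lambda^m$ and a fixed nonzero scalar. No $t^{-n}L$ contains all these elements. By Lemma~\ref{lem:chart} they all come from $\HH_*(B)$ for a single chart $\Spec(B)\subseteq X'$. By Lemma~\ref{lem:lattice}, no power of $t$ kills $\pi_*H(X')$.
\end{proof}

\section{Noncommutative formal completion}\label{sec:nc}

\subsection{Nilpotent functors}

Let $X$ be a perfect stack and $Z$ the support of a perfect complex $G$. Let $e\colon P\to\sO_X$ be the fibre of $\sO_X\to G^\vee\ot G$. It is invertible over $U$ and zero on the fibre at each point of $Z$. For a perfect stack $Y$ over $X$ and $x\in\D(Y)$, write $e^n_x\colon P^{\ot n}\ot x\to x$ for the induced map.

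\begin{lem}\label{lem:kill}
Let $x\in\Perf(Y)$, and let $M\in\D(Y)$ vanish over $U$. Then every map $x\to M$ is killed by precomposition with some $e^n_x$.
\end{lem}

\begin{proof}
The complex $\colim_n(P^\vee)^{\ot n}\ot M$ has zero fibre at every point. As $Y$ is noetherian, it is zero \cite{Ne}. Now use that $x$ is compact.
\end{proof}

\begin{constr}\label{con:nc}
Call a functor $\Phi$ on $\Perf(Y)$ \emph{nilpotent} if for every $x$ there is an $n$ with $\Phi(e^n_x)=0$. Equivalently, each tower $\{\Phi(P^{\ot n}\ot x)\}_n$ is pro-zero. By Lemma~\ref{lem:kill} this depends only on the preimage of $Z$ in $Y$. Nilpotent functors are closed under extensions.

Sending $\sT\in\Cat$ to the space of nilpotent functors $\Perf(Y)\to\sT$ defines an accessible functor. It preserves finite limits, because a tower in a fibre product of categories is pro-zero when its projections are. It is therefore corepresented by a pro-category $\hPerf(Y)$ under $\Perf(Y)$ \cite[\S A.8.1]{SAG}. This is natural in $Y$. Restriction to $Z_n$ is nilpotent, so there is a morphism $\hPerf(X)\to\{\Perf(Z_n)\}_n$.
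\end{constr}

We call a bimodule \emph{nilpotent} in a variable belonging to $\Perf(Y)$ if each of its terms is a nilpotent functor of that variable, with values in modules over the other.

\begin{lem}\label{lem:nilp}
Let $f\colon\sA\to\sB$ be a morphism of systems representing $\Perf(Y)\to\hPerf(Y)$, with $\sA$ constant. Then $J_f$ is null. The bimodule $M\ot_\sA I_f$ is null if $M$ is nilpotent on the right, and $I_f\ot_\sA M$ is null if $M$ is nilpotent on the left.
\end{lem}

\begin{proof}
Apply the universal property to $\sT$ and to its arrow category. It shows that $\Fun(\sB,\sT)\to\Fun(\sA,\sT)$ is fully faithful, so $J_f$ is null by Lemma~\ref{lem:epi}.

Let $M$ be nilpotent on the right and fix $n$. The functor $M_n$ extends to some $\sB_l$. For large $m$, \eqref{eq:triangle} gives
\[ \Sigma M_n\ot_\sA I_{f,m}\simeq M_n\ot_{\sB_m}J_{f,m}, \]
which is pro-zero in $m$. The transition map from level $m$ to level $n$ of $M\ot_\sA I_f$ factors through $M_n\ot_\sA I_{f,m}$, so it vanishes for large $m$. The other side is symmetric.
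\end{proof}

\subsection{Unconditional excision}

Let $\pi\colon X'\to X$ be a modification along $Z$ with $X'$ perfect, and put $p=\pi^*$.

\begin{lem}\label{lem:isogeny}\leavevmode
\begin{enumerate}
\item[(i)] The bimodule $I_p$ is nilpotent in both variables.
\item[(ii)] A functor $\Phi$ on $\Perf(X')$ is nilpotent if $\Phi p$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For each $a$, Lemma~\ref{lem:kill} shows that some tensor power of $e$ vanishes on $Z_a$. The complex $C_\pi$ is a finite extension of shifts of $\sO_{Z_a}$-modules for some $a$, so $e^n_{C_\pi}=0$ for large $n$. The adjoint map $C_\pi\to(P^\vee)^{\ot n}\ot C_\pi$ vanishes too. Now use $I_p(x,y)=\map(x,C_\pi\ot y)$.

(ii) Let $y\in\Perf(X')$. The cofibre of $\pi^*\pi_*y\to y$ vanishes over $U$, so some $e^n_y$ factors through $\pi^*\pi_*y$. By compactness it factors through $\pi^*x$ for some $x\in\Perf(X)$. Then $e^{m+n}_y$ factors through $\pi^*(e^m_x)$, which $\Phi$ kills for large $m$.
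\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Represent the square formed by $\Perf(X)$, $\Perf(X')$, $\hPerf(X)$ and $\hPerf(X')$ by a system $\Delta$ with constant left column $p$. We check (E1)--(E3), using Lemmas~\ref{lem:nilp} and~\ref{lem:isogeny} throughout. Both $J_f$ and $J_g$ are null, which deals with the last two bimodules in (E3).

After restricting its right variable to $\sA$, the bimodule $\sB\ot_\sA\sA'$ is an extension of $\Sigma\sB\ot_\sA I_p$ by $\sB$. It is therefore nilpotent on the right, and
\[ \sB\ot_\sA\sA'\approx(\sB\ot_\sA\sA')\ot_{\sA'}\sB'\simeq(\sB\ot_\sA\sB)\ot_\sB\sB'\approx\sB'. \]
This is (E2). Symmetrically, $\sA'\ot_\sA\sB\approx\sB'$. Consequently $I_f\ot_\sA\sA'\approx I_g$ and $\sA'\ot_\sA I_f\approx I_g$.

The fibre of $I_f\to I_f\ot_\sA\sA'$ is $I_f\ot_\sA I_p$, which is null. This gives (E1). Next, $I_g\ot_\sA I_q\approx\sA'\ot_\sA I_f\ot_\sA I_q$ is null, since $I_q$ is restricted from $\sB$ and so is nilpotent. Finally, $J_p$ is nilpotent on the left by \eqref{eq:triangle} and Lemma~\ref{lem:isogeny}. Hence $I_g\ot_{\sA'}J_p$ is null.
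\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
Let $X=\Spec(A)$ and $\fa=(t_1,\dots,t_r)$, and let $R_m$ and $F_m$ be as in \S\ref{ssec:koszul}. We claim that $\Phi$ is nilpotent if and only if each $t_i$ is nilpotent on $\Phi(A)$.

The cofibre of $e^n_A$ is perfect and supported on $Z$, so a power of $t_i$ factors through $e^n_A$. This gives one implication. Conversely, if the $t_i$ are nilpotent on $\Phi(A)$, they are nilpotent on every $\Phi(x)$. The proof of Lemma~\ref{lem:koszul}(ii) then shows that $\{\Phi(F_m\ot x)\}$ is pro-zero. For each $m$, some $e^n_A$ factors through $F_m\to A$ by Lemma~\ref{lem:kill}. This proves the claim.

Let $A_n$ be the connective $\sE_1$-ring obtained from $A$ by freely adjoining null-homotopies of $t_1^n,\dots,t_r^n$. The transition maps multiply the $i$th null-homotopy by $t_i$. For an $\sE_1$-ring $T$ under $A$, the colimit of the spaces of maps $A_n\to T$ under $A$ is contractible if the $t_i$ are nilpotent in $T$, and empty otherwise. Thus $\hPerf(X)\simeq\{\Perf(A_n)\}$.

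For fixed $m$, the map $R_m\to\{A_n\ot_AR_m\}_n$ is a pro-isomorphism by Lemma~\ref{lem:nilp}. For fixed $n$, the map $A_n\to\{A_n\ot_AR_m\}_m$ is invertible on pro-homotopy groups, by Lemma~\ref{lem:koszul}(ii) applied to the truncations of the $A$-module $A_n$. So $\{\pi_jA_n\}\simeq\{\pi_jR_m\}$ is pro-zero for $j>0$, while $\pi_0A_n=A/(t_1^n,\dots,t_r^n)$.

Hence $\{A_n\}\to\{A/\fa^n\}$ is a map of pro-connective $\sE_1$-rings which is invertible on pro-homotopy groups. Such a map is invertible on pro-K-groups \cite[Cor.~2.29]{LT1}.
\end{proof}

\appendix

\section{Formal neighbourhoods}\label{sec:app}

\subsection{Null systems of complexes}\label{ssec:null}

Let $Y_1\to Y_2\to\cdots$ be affine morphisms of derived stacks, possibly identities. A \emph{system of complexes} consists of objects $M_n\in\D(Y_n)$ and maps $M_{n+1}|_{Y_n}\to M_n$. It is \emph{null} if for each $n$ some map $M_m|_{Y_n}\to M_n$ is zero. Equivalently, the adjoint map $M_m\to M_n$ on $Y_m$ is zero.

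\begin{lem}\label{lem:bounded}
Suppose that all $M_n$ lie in a fixed range of degrees $[a,b]$, and that for each $n$ some $M_m\to M_n$ vanishes on homotopy sheaves. Then the system is null.
\end{lem}

\begin{proof}
A map between $j$-connective complexes which is zero on $\pi_j$ factors through the $(j+1)$-connective cover of its target. So a composite of $b-a+1$ of the given maps, all pushed forward to the last stack involved, is zero.
\end{proof}

\begin{lem}\label{lem:descend}
Suppose that the $Y_n$ lie over a classical perfect stack $W$. Let $u\colon V\to W$ be a smooth surjection with $V$ affine. A system which is null after base change to $V$ is null.
\end{lem}

\begin{proof}
Let $W$ have cohomological dimension $d$, and put $k=d+2$. The sheaf $G=u_*\sO_V/\sO_W$ is flat, and $G^{\ot k}$ is a countable increasing union of coherent sheaves $G_j$. By Lazard's theorem, each inclusion $G_j\to G_{j'}$ with $j'\gg j$ factors over $V$ through a finite free module. So the towers of sheaves $\{\mathcal Ext^i(G_j,\sO)\}_j$ are pro-zero for $i>0$. The towers of groups $\{\Ext^i(G_j,\sO)\}_j$ are therefore pro-zero for $i>d$. The Milnor sequence gives $\Ext^k(G^{\ot k},\sO)=0$.

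Thus the fibre $\nu\colon\Sigma^{-1}G\to\sO_W$ of $\sO_W\to u_*\sO_V$ satisfies $\nu^{\ot k}=0$. A map $M\to M'$ on $Y_n$ which vanishes over $V$ factors through $\nu\ot M'$. A composite of $k$ such maps factors through $\nu^{\ot k}$ tensored with its target, and so is zero.
\end{proof}

\subsection{Koszul towers}\label{ssec:koszul}

Let $\sE\to\sO_X$ be a map with image $\fa$ from a vector bundle of rank at most $r$. Put
\[ R_n=\sO_X\ot_{\Sym(\sE)}\bigl(\Sym(\sE)/\Sym^{\ge n}(\sE)\bigr),\qquad F_n=\Fib(\sO_X\to R_n). \]
These constructions commute with base change. The first part of the next lemma is well known for affine $X$; compare \cite[Lem.~5.26]{Ef}.

\begin{lem}\label{lem:koszul}\leavevmode
\begin{enumerate}
\item[(i)] Each $R_n$ is perfect of Tor-amplitude in $[0,r]$, and $\{R_n\}\to\{\sO_X/\fa^n\}$ is an isomorphism of pro-$\sE_\infty$-algebras in $\D(X)$.
\end{enumerate}
Suppose further that $X=\Spec(A)$ and that $\sE$ has a basis with images $t_1,\dots,t_r$.
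\begin{enumerate}
\item[(ii)] Let $M$ be a module over a commutative derived $A$-algebra, on which each $t_i$ is nilpotent. Then $\{F_n\ot_AM\}$ is a pro-zero tower of modules.
\item[(iii)] The system $\Fib(R_n\ot_AR_n\to R_n)$ of modules over $R_n\ot_AR_n$ is null.
\end{enumerate}
Parts \textup{(ii)} and \textup{(iii)} also hold with $A/\fa^n$ and $\fa^n$ in place of $R_n$ and $F_n$.
\end{lem}

\begin{proof}
(i) Locally $R_n=A\ot_{A[x]}A[x]/(x)^n$, where $x=(x_1,\dots,x_r)$ and $x_i\mapsto t_i$. The module $A[x]/(x)^n$ is a finite extension of copies of $A[x]/(x)$, so the Koszul resolution gives the first claim. We have $\pi_0R_n=\sO_X/\fa^n$. For $i>0$, the tower $\pi_iR_n=\Tor_i^{A[x]}(A,A[x]/(x)^n)$ is pro-zero by the Artin--Rees lemma.

By \cite[Thm.~7.4.1.26, Cor.~7.4.1.28]{HA}, the map $\tau_{\le i}R_n\to\tau_{\le i-1}R_n$ is functorially a base change of the zero section
\[ \pi_0R_n\to\pi_0R_n\oplus\Sigma^{i+1}\pi_iR_n. \]
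These zero sections form a pro-isomorphism. Composing for $i=r,\dots,1$ proves the second claim.

(ii) The ideals $(x)^n$ and $(x_1^n,\dots,x_r^n)$ are mutually cofinal. So $\{R_n\}$ is pro-isomorphic to the tensor product of the towers of cofibres of $t_i^n\colon A\to A$. Hence $\{F_n\}$ is pro-isomorphic to a finite extension of shifts of towers
\[ A\xleftarrow{\ s\ }A\xleftarrow{\ s\ }\cdots, \]
where $s$ is a nonempty product of the $t_i$. Each of these becomes pro-zero on tensoring with $M$.

(iii) As $A$-modules the terms are $\Sigma F_n\ot_AR_n$. They are uniformly bounded by (i). They form a pro-zero tower by (ii), applied with $M=R_n$ for each fixed $n$. Now use Lemma~\ref{lem:bounded}.

The last assertion follows from (i), since both constructions are functorial in the $A$-algebra $R_n$.
\end{proof}

\end{document}
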